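# Thermal conductivity beyond 1d: heavy-tailed springs remove the divergence at any fixed coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rayleigh scattering is too weak to give a harmonic crystal a finite thermal conductivity. For a sample of size $L$ with free boundaries, kinetic theory predicts growth as $L^{1/(d+1)}$. It has been argued that in a chain, springs drawn from $P(K)\propto K^{\epsilon-1}$ remove the divergence if the disorder is strong and the coupling to the baths is weak. Here we prove that the same springs remove it in every dimension $d\ge2$, at any fixed coupling. For all sufficiently small $\epsilon$, and with an arbitrarily small spread of masses, the mean conductivity is bounded uniformly in $L$. The lattice is purely harmonic, with no pinning and no bulk noise. The mechanism is resonant scattering by nearly detached pairs of atoms, which after disorder averaging can be traded for absorbers.

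---

Heat conduction in a harmonic solid is dominated by its longest waves, which ordinary disorder barely scatters. In disordered chains this leads to anomalous, boundary-dependent power laws [1,2]. In $d$ dimensions, with free boundaries, the Rayleigh mean free path $\omega^{-(d+1)}$ suggests a conductivity $\sigma\propto L^\theta$ with $\theta=1/(d+1)$ [3]. Amir, Oreg and Imry [4] argued that a chain with heavy-tailed springs instead has $\theta=0$, under a weak-coupling condition that tightens with the length. Later work treated other couplings by scaling arguments and numerics [5], and analyzed the spectrum of such chains with random masses [6]. These treatments of heat transport count the modes that escape localization. Reference [4] leaves open what happens in higher dimensions, where a wave can go around a weak spring. Can heavy tails still remove the divergence? We prove that they can.

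The physical mechanism is resonant scattering by soft local modes, familiar from glasses [7]. The proof builds on two known facts. Averaging a Green's function over a Cauchy potential produces absorption [8], and averaging over the phase of one reflected channel is equivalent to attaching a voltage probe [9]. A functional like our Eq. (7), and a related identity with a definite sign, appear in Gao's proposed proof of diffusion in the weakly disordered Anderson model [10]. No result of that work is used here.

*The model.—* Take a cube of side $L$ in $\mathbb Z^d$, with $d\ge2$ and $L$ a multiple of $4d$. Heat flows along $x_d$. The two ends are free and the other directions are periodic. Each site carries a mass $m_x$ with a scalar displacement, and nearest neighbors are joined by springs. All masses and springs are independent. The springs have the density used in Ref. [4],

$$P(K)=\epsilon K^{\epsilon-1},\qquad 0<K\le1. \tag{1}$$

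The masses have a density $\rho\in C^2(\mathbb R)$ supported in $[m_-,m_+]$, with $m_->0$. This interval may be arbitrarily short.

We group the sites into tiles. Call $x$ a *core* if $\sum_i(2i-1)x_i\equiv0$ or $1\pmod{4d}$. The steps $\pm(2i-1)$ run once through the odd residues, so every site has exactly one core neighbor. The cores therefore form pairs along $x_1$. A pair and its $4d-2$ other neighbors, the *rim*, form a tile, and the tiles partition the lattice.

Two Langevin baths, with friction $\lambda>0$, act on the tiles that reach the planes $x_d=1$ and $x_d=L$. Each bath thus occupies a surface layer at most three planes thick. We call the remaining tiles *interior*.

Let $H$ be the spring matrix, $M$ the mass matrix and $E=\omega^2$. For a diagonal friction matrix $\Gamma\ge0$, define

$$A=H-EM-i\Gamma,\qquad G=A^{-1},\qquad S=\Gamma^{1/2}G\,\Gamma^{1/2}.$$

In the physical system, $\Gamma_x=\lambda\omega$ on the bath sites and $\Gamma_x=0$ elsewhere. The conductivity is [3]

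$$\sigma_L=\frac{k_B}{2\pi}L^{2-d}\int_0^\infty T(\omega)\,d\omega,\qquad T=4\!\!\sum_{x\in\rm left,\;y\in\rm right}\!\!|S_{xy}|^2. \tag{2}$$

Brackets will denote disorder averages.

**Theorem.** *For every $d\ge2$ and every $\rho$ as above there is an $\epsilon_0>0$ such that, for all $0<\epsilon<\epsilon_0$ and all $\lambda>0$,*

$$\sup_L\,\langle\sigma_L\rangle<\infty. \tag{3}$$

*More precisely, there is an $\omega_1>0$, depending only on $\rho$, such that*

$$\langle T(\omega)\rangle\le C L^{d-2}\omega^{-\alpha},\qquad \alpha=64d(3d+28)\epsilon<1, \tag{4}$$

*for $1/L\le\omega\le\omega_1$. The contribution of higher frequencies is exponentially small in $L$.*

The constants $C,c>0$ may depend on $d,\rho,\epsilon,\lambda$, but not on $L$ or $\omega$. The matrices inverted below are almost surely invertible, since their determinants are nonzero polynomials in the masses.

We use two elementary facts throughout. The first is the Ward identity

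$$\operatorname{Im}G=G\Gamma\bar G=\bar G\Gamma G. \tag{5}$$

It makes $1+2iS$ unitary. Hence $\|S\|\le1$ and $T\le3L^{d-1}$, so frequencies below $1/L$ contribute at most a constant to $\sigma_L$.

The second is spectral averaging [11]. Suppose $A$ depends on a real variable $v$ through a term $v\,bb^T$, with $b$ real. Then $b^TGb=1/(v-v_0)$ with $\operatorname{Im}v_0\ge0$, unless it vanishes identically. Therefore

$$\int\operatorname{Im}(b^TGb)\,dv\le\pi,\qquad \big|\{v:|b^TGb|>r\}\big|\le2/r. \tag{6}$$

*High frequencies.—* These are localized, by the argument of Ref. [12]. For $x\ne y$ we have $G_{xy}=G_{xx}\sum_{x'}K_{xx'}G^{(x)}_{x'y}$, where $G^{(x)}$ has site $x$ deleted and does not depend on $m_x$. Iterating gives a sum over self-avoiding paths.

By Eq. (6), averaging $|G_{xx}|^{1/2}$ over $m_x$ gives at most $C_\rho/\omega$, where $C_\rho$ depends only on $\rho$. Average the masses in their order along each path, and then use $\langle K^{1/2}\rangle\le2\epsilon$. This gives

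$$\langle|G_{xy}|^{1/2}\rangle\le\frac{C_\rho}{\omega}\sum_{n\ge|x-y|}\Big(\frac{4d\epsilon C_\rho}{\omega}\Big)^n.$$

Choose $\epsilon_0$ so that $4d\epsilon_0C_\rho\le\omega_1/2$, with $\omega_1$ fixed below. Since $|S_{xy}|^2\le|S_{xy}|^{1/2}$, for $\omega\ge\omega_1$ we find

$$\langle T\rangle\le CL^{2d-2}\omega^{-1/2}(\omega_1/2\omega)^{L-5}.$$

It remains to prove Eq. (4), which then gives Eq. (3). The localization criterion fails as $\omega\to0$, however small $\epsilon$ is. We shall instead compare the crystal with one that absorbs sound in the bulk.

*Changing one site.—* Let $\chi_x$ be the coordinate $x_d$ of the cores of the tile containing $x$, clipped to $[2,L-1]$. It is constant on each tile and on each bath. For any $\Gamma$, define

$$D=\|[\chi,S]\|_{\rm HS}^2=\sum_x\Gamma_xU_x,\qquad U_x=\sum_y\Gamma_y(\chi_y-\chi_x)^2|G_{xy}|^2, \tag{7}$$

where HS denotes the Hilbert–Schmidt norm. In the physical system $D=(L-3)^2T/2$, so we must show that $\langle D\rangle\le CL^d\omega^{-\alpha}$.

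Fix $x$, and put $z=A_{xx}$ and $f_y=\chi_y-\chi_x$. Let primes refer to the system with $x$ deleted. Let $h$ be the real column coupling $x$ to the rest, and set $\phi=-\Gamma^{1/2}G'h$ and $z_0=h^TG'h$. For $y,y'\neq x$,

$$g\equiv G_{xx}=\frac1{z-z_0},\qquad S_{yy'}=S'_{yy'}+g\phi_y\phi_{y'},\qquad S_{xy}=\Gamma_x^{1/2}g\phi_y.$$

Equation (5) gives $\operatorname{Im}z_0=\sum|\phi|^2$ and $\bar S'\phi=\operatorname{Im}\phi$. With $V=\sum f^2|\phi|^2$ and $F=\sum f|\phi|^2$, expanding the squares yields

$$D=D'+4\operatorname{Re}\Big\{g\Big[\sum f^2\phi\operatorname{Im}\phi-(f\phi)^T\bar S'(f\phi)\Big]\Big\}+2|g|^2\big[V(\Gamma_x+\operatorname{Im}z_0)-F^2\big].$$

Now insert $\phi\operatorname{Im}\phi=(\phi^2-|\phi|^2)/2i$ and $\operatorname{Im}g=(\Gamma_x+\operatorname{Im}z_0)|g|^2$. The terms in $V$ cancel, leaving

$$D=D'+\operatorname{Re}(\zeta g)-2F^2|g|^2,\qquad U_x=V|g|^2. \tag{8}$$

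Here $\zeta=-2i\sum f^2\phi^2-4(f\phi)^T\bar S'(f\phi)$, so $|\zeta|\le6V$. Only $g$ depends on $z$. We draw three consequences, and add a similar bound for springs.

**(a)** *Let $\Gamma_x>0$. Replacing a centered Cauchy potential of width $E$ at $x$ by an extra friction $E$ can only increase the mean of $D$.* Indeed, the Cauchy average of $g$ is its value at $z-iE$, and $\langle|g|^2\rangle\ge|\langle g\rangle|^2$.

**(b)** Since $|g|$ decreases with $\Gamma_x$, we have

$$-\partial D/\partial\Gamma_x\le-\operatorname{Re}(i\zeta g^2)\le6U_x.$$

**(c)** Let $\tilde U_x$ be $U_x$ with the mass term $-Em_x$ replaced by $-iE$. Let $q\ge0$ be a weight supported in $[m_-,m_+]$, with bounded $C^2$ norm. Then

$$-\int q(m_x)\frac{\partial D}{\partial\Gamma_x}\,dm_x\le C\tilde U_x.$$

To see this, write $z-z_0=E(\xi-m_x)$ and use the first inequality in (b). We have $|\int q(m)(\xi-m)^{-2}dm|\le C/(1+|\xi|^2)$. This is immediate for large $\xi$, and follows from two integrations by parts for bounded $\xi$. Finally, $\tilde U_x=V/(E^2|\xi-i|^2)$.

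**(d)** For a spring $K_{xy}$ we have $\partial S/\partial K_{xy}=-\phi\phi^T$, where now $\phi=\Gamma^{1/2}G(e_x-e_y)$. Again $\bar S\phi=\operatorname{Im}\phi$, and the same expansion gives

$$|\partial D/\partial K_{xy}|\le8\sum f^2|\phi|^2\le C\big(U_x+U_y+(\chi_x-\chi_y)^2\operatorname{Im}G_{yy}\big).$$

*Resonant pairs.—* The lattice contains no Cauchy potentials, but weak springs imitate them. Choose a rim site $o$ of an interior tile, and call it the *anchor*. Let $x$ be its core neighbor and $x'$ the other core. Write $K_{ox}=Ek$ and $K_{xx'}=Ek'$, and let $m,m'$ be the two core masses.

Suppose that the other $4d-3$ springs attached to the cores were absent. Eliminating the cores would then add a real potential $t$ at $o$, given by

$$\frac Et=\frac1k+\frac1v,\qquad v=-m-\frac{m'k'}{k'-m'}. \tag{9}$$

As $k'$ runs over $(0,\infty)$, $1/v$ takes every value on the projective line outside $[-1/m,-1/(m+m')]$. Varying $k$ shifts this gap. Hence every angle $\vartheta=2\arctan(t/E)$ is attained.

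For fixed $k,m,m'$, the map $k'\mapsto t$ is a Möbius transformation. By compactness, there is a smooth cutoff $\varphi(k,k')\ge0$ such that every angle is attained where $\varphi>0$, for all masses in $[m_-,m_+]$. Its support lies in $[1/B,B]^2$, where $B\ge2$ depends only on $m_\pm$. We set $\omega_1^2=1/B$.

The image of the measure $\varphi\,(kk')^{\epsilon-1}dk\,dk'$ has a positive density $\nu(\vartheta;m,m')$, smooth in all its arguments. Put

$$w(k,k',m,m')=c\,\varphi/\nu\le\tfrac12.$$

When the spring law (1) is weighted by $w$, the angle is uniform. That is, $t$ is exactly Cauchy of width $E$.

The other core springs are never absent, so we sort the pairs by how weak those springs are. For *levels* $j=1,\dots,J$, define

$$\eta_j=E^{2^{j+1}},\qquad\delta_j=\eta_j^2.$$

If the other $4d-3$ core springs all lie in $(\delta_j/2,\delta_j]$, give the tile the label $(j,o)$ with probability $w$. For $E\le1/B$, the conditions for different labels are mutually exclusive. Each label has probability

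$$p_j=cE^{2\epsilon}\delta_j^{(4d-3)\epsilon}\ge c\,\eta_j^{8d\epsilon}. \tag{10}$$

Labels are independent between tiles, and independent of the rim masses. The probability that a tile stays unlabeled lies in $[\frac12,1]$. As a function of either core mass it has bounded $C^2$ norm.

To *convert* a labeled tile is to cut all its core springs and add friction $E$ at its anchor. Its cores then play no role in $D$, and we redraw their masses from $\rho$.

We also introduce a *floor*. This is an extra friction $s\le E$ on every site of the interior tiles, except the cores of labeled tiles not yet converted. All other sites then have $\Gamma_x\ge cs$. The proof alternates two steps, converting tiles and raising the floor, while tracking

$$\Psi=\langle D\rangle+L^d.$$

*Converting pairs.—* Let the floor be $\eta_j$. We first scale the $4d-3$ weak core springs of every level-$j$ tile to zero, by a common factor running from 1 to 0. To use (d), we need $U$ on the cores, which carry no friction.

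Let $u=G(\cdot,y)$, with $y$ outside the tile. Row $o$ of $Au=e_y$ expresses $K_{ox}u_x$ through $u_o$ and the values at the other neighbors of $o$. None of those neighbors is a core. Row $x$ then expresses $K_{xx'}u_{x'}$ through $u_x$ and the rim values, with coefficients $O(E)$. Both springs are at least $E/B$, so

$$|u_x|+|u_{x'}|\le\frac CE\sum_n|u_n|,$$

where $n$ runs over boundedly many nearby non-core sites. The same two rows, together with Eq. (5), bound $\|G\|$ uniformly in the disorder at any fixed positive floor. This justifies differentiating under the average below.

Using $\Gamma_n\ge c\eta_j$ and $\Gamma_n\operatorname{Im}G_{nn}\le1$, we obtain

$$U_x+U_{x'}\le\frac{C}{E^2}\sum_n(U_n+\operatorname{Im}G_{nn})\le\frac C{E^2\eta_j}\sum_n(\Gamma_nU_n+1).$$

Sum (d) over the tiles. The logarithmic derivative of $D+L^d$ with respect to the common factor is then at most $C\delta_j/(E^2\eta_j)\le C\eta_j^{1/2}$ in magnitude.

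Once these springs are gone, the level-$j$ pairs act as independent Cauchy potentials on their anchors. Applying (a) to each in turn completes the conversion, with

$$\Psi_{\rm before}\le\exp\big(C\eta_j^{1/2}\big)\,\Psi_{\rm after}. \tag{11}$$

*Raising the floor.—* Once level $j$ has been converted, its absorbers make it cheap to raise the floor. We claim that

$$-\frac{d\langle D\rangle}{ds}\le\frac{C}{p_jE^2}\langle D\rangle. \tag{12}$$

We prove this by comparing both sides with one reference intensity per tile.

Fix an interior tile. Condition on everything except its masses, its core springs and its label. Define $A^0$ by cutting the core springs and replacing $-Em_x-i\Gamma_x$ by $-iE$ at every site of the tile. With $f$ equal to $\chi$ minus its value on the tile, set

$$I=\sum_y\Gamma_yf_y^2\sum_{n\in\rm tile}|G^0_{ny}|^2.$$

Only sites $y$ outside the tile contribute, and for these $G^0_{ny}$ vanishes on the cores. The quantity $I$ does not depend on the variables of the tile.

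Consider first the cost of the floor at a site $x$ of the tile. By (c), it is at most $C\langle\tilde U_x\rangle$. Here we take $q=\rho$ for a rim site. For a core, $q$ is $\rho$ times the probability of being unlabeled.

Let $\tilde A$ be the matrix that defines $\tilde U_x$. The difference $\tilde A-A^0$ consists of diagonal terms $O(E)$ on the tile and of the core springs $K_eb_eb_e^T$, where $b_e$ is the difference of the unit vectors at the ends of $e$. The resolvent identity gives

$$\tilde U_x\le CI\Big[1+E^2\sum_{n\in\rm rim}|\tilde G_{xn}|^2+\sum_eK_e^2\,|(\tilde Gb_e)_x|^2\Big].$$

The friction at $x$ is at least $E$. Hence Eq. (5) gives $E|(\tilde Gb)_x|^2\le\operatorname{Im}b^T\tilde Gb$ for every real $b$.

Averaging over $m_n$ with Eq. (6) gives $\langle\operatorname{Im}\tilde G_{nn}\rangle\le C/E$. For $n=x$ this holds without averaging. For the springs, bound the label probabilities by one and use $K^2P(K)\le\epsilon$. This gives $\langle K_e^2\operatorname{Im}b_e^T\tilde Gb_e\rangle\le C$. In a converted tile the spring terms are absent. Thus

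$$\langle\tilde U_x\rangle\le CI/E. \tag{13}$$

Consider next what the tile contributes to $D$ when it is converted. Let $G^1$ describe the tile with its core springs cut, its actual masses and floor, and no absorber. The difference $A^0-A^1$ is $O(E)$ and supported on the tile, where $G^0$ has norm at most $1/E$. So, for $y$ outside the tile,

$$\sum_{n\in\rm tile}|G^0_{ny}|^2\le C\sum_{o\in\rm rim}|G^1_{oy}|^2.$$

Placing the absorber at $o$ turns $G^1_{oy}$ into $G^1_{oy}/(1-iEG^1_{oo})$. By Eq. (6), with probability at least $\frac12$ over the rim masses, $E|G^1_{oo}|\le C$ at all rim sites simultaneously.

Every rim site is a level-$j$ anchor with the same probability $p_j$. Summing over the possible anchors, the mean contribution of the tile to $\sum\Gamma_xU_x$ is therefore at least $cp_jEI$. Combining this with Eq. (13) and summing over tiles proves Eq. (12).

*Iteration.—* Put $a=32d\epsilon$. We decrease $\epsilon_0$ so that $\alpha=2(3d+28)a<1$. In particular $8d\epsilon\le1/8$ and $(d+3)a<1$.

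Start from the floor $\eta_J$. Convert level $J$, raise the floor to $\eta_{J-1}$, convert level $J-1$, and continue in this way. For $j\ge2$ we have $\eta_{j-1}=\eta_j^{1/2}$ and $E^2\ge\eta_j^{1/4}$, so Eq. (10) gives

$$\frac{\eta_{j-1}}{p_jE^2}\le C\eta_j^{1/8}.$$

The exponents supplied by Eqs. (11) and (12) are thus summable. All the levels together cost a bounded factor in $\Psi$, uniformly in $J$.

Since $p_1\ge cE^a$, after converting level 1 we can raise the floor to $E^{2+a}$ at the cost of another bounded factor. Finally, (b) gives $-dD/ds\le6D/s$. Raising the floor further to

$$\eta=E^{2-2a}$$

therefore costs at most a factor $E^{-18a}$.

As $J\to\infty$ the initial floor vanishes, and the initial $D$ tends almost surely to its physical value. By Fatou's lemma, Eq. (4) follows once we show that the final lattice satisfies

$$\langle D\rangle\le CL^dE^{-3(d+3)a}\ell^2,\qquad\ell=\ln(1/E), \tag{14}$$

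uniformly in $J$. Indeed, $E^{-18a-3(d+3)a}\ell^2\le CE^{-(3d+28)a}=C\omega^{-\alpha}$.

*Application to the absorbing lattice.—* Now $\Gamma\ge c\eta$ everywhere, so $\|G\|\le C/\eta$. The identity $[\chi,G]=G[H,\chi]G$ gives $U_x\le CE^{-8}$. This proves Eq. (14) for $E$ bounded away from zero. We may therefore take $E$ small, with $L\ge E^{-1/2}$.

By (b) and (d), changing one spring, or adding friction at most 1 at one site, lowers $D$ by at most $CE^{-8}$. We may thus repair rare configurations, provided the repairs affect on average a fraction $O(E^8)$ of the sites. We make three repairs.

**First repair.** Call a site a *defect* if it is a core of a converted tile, or an endpoint of an uncut spring weaker than $E^a$. Defects have probability $O(E^{a\epsilon})$ and a finite range of dependence. Hence there is a fixed $n\ge4$ such that a cube of side $4n$ contains $n$ or more defects with probability $O(E^8)$. In every such cube, raise all springs touching the cube to 1, and stop counting its sites as defects.

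Following Ref. [13], start from the remaining defects and repeatedly replace two boxes at sup-distance at most 2 by their bounding box. A box built from $r$ defects has sides less than $2r$. No box ever collects $n$ defects, since the first to do so would fit in a cube of side $4n$.

We call the final boxes *holes*, and their complement the *backbone* $\mathcal B$. The holes have bounded size. Each is surrounded by a connected shell of backbone sites, because $d\ge2$, and different shells are disjoint. Every spring within $\mathcal B$ is at least $E^a$. Let $H_{\mathcal B}$ be the spring matrix of these springs alone.

**Second repair.** Divide the sample into boxes with sides between $R$ and $2R$, where $R=\lceil E^{-a}\rceil$. An anchor lies in $\mathcal B$ if the only defects within distance $5n$ of it are its own cores. A box lacks such an anchor with probability at most $\exp(-cp_1R^d)\le\exp(-cE^{-a})$. In that case, add friction $E$ at one of its backbone sites. We now have a set $\mathcal P\subset\mathcal B$ that meets every box and on which $\Gamma\ge E$.

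Extend any $u$ on $\mathcal B$ into each hole by copying one value from its shell. The sum of squared nearest-neighbor differences of the extension is at most $CE^{-a}u^\dagger H_{\mathcal B}u$. Joining each site by a lattice path to a point of $\mathcal P$ in its box gives

$$\|u\|^2\le\Theta\Big(\sum_{\mathcal P}|u|^2+u^\dagger H_{\mathcal B}u\Big),\qquad\Theta=CE^{-(d+2)a}. \tag{15}$$

Put $\mu=E^{1-a}$ and $Y=H_{\mathcal B}+\mu$. For the full lattice Laplacian, a Fourier sum gives $(-\Delta+\mu)^{-1}_{xx}\le C\ell$, because $d\ge2$ and $\mu\ge L^{-2}$. Use the same extension in the variational formula $Y^{-1}_{xx}=\sup_u|u_x|^2/u^\dagger Yu$. Together with the maximum principle and $H_{\mathcal B}1=0$, this gives

$$0\le Y^{-1}_{xy}\le CE^{-a}\ell,\qquad\sum_yY^{-1}_{xy}=1/\mu. \tag{16}$$

We next eliminate the holes. Write the block of $A$ on a hole $h$ as $A_h=A^0_h-Z$. Here $A^0_h$ contains the springs and any bath friction. The diagonal matrix $Z=O(E)$ contains the masses, the floor and the absorbers.

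Let $\partial h$ be the set of backbone neighbors of $h$. Let $\Pi$ solve $A_h^0\Pi=-A_{h,\partial h}$, with $\Pi=0$ on any part of $h$ disconnected from $\partial h$. The maximum principle gives $\|\Pi\|\le C$. Eliminating the hole adds to the backbone the self-energy

$$\Sigma_h=\Sigma_h^0-\Pi^T(Z+ZA_h^{-1}Z)\Pi, \tag{17}$$

supported on $\partial h$, where $\Sigma_h^0$ is the self-energy at $Z=0$. The real part of $u^\dagger\Sigma_h^0u$ is the spring energy of the extension $\Pi u$, and is nonnegative. Minus its imaginary part is the dissipation of that extension in the bath. The second term of Eq. (17) has norm at most $CE+W_h$, where

$$W_h=CE^2\|A_h^{-1}\|\le CE^{2a}.$$

Condition on the springs and labels. The $W_h$ are then independent, since no tile has its two cores in different holes. Any two masses have a bounded joint density given all the others. This implies the standard estimate [12]

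$$\Pr\big(\|A_h^{-1}\|>r\big)\le C/(Er). \tag{18}$$

To verify it, restrict $A_h^{-1}$ to two sites and fix the difference of their masses. The restriction has the form $(N-E\bar m)^{-1}$, where $\bar m$ is the mean of the two masses and $N$ is a $2\times2$ matrix with $\operatorname{Im}N\le0$. Bring $N$ unitarily to triangular form, with eigenvalues $n_1,n_2$. Its off-diagonal entry has modulus at most $|\operatorname{Im}n_1|+|\operatorname{Im}n_2|$. Hence the norm of the inverse is at most $2\sum_i|n_i-E\bar m|^{-1}$. Integrating over $\bar m$, and summing over the boundedly many pairs of sites, proves Eq. (18). It follows that $\langle W_h\rangle\le CE\ell$.

**Third repair.** For $x\in\mathcal B$, consider

$$X_x=\sum_hW_h\sum_{y\in\partial h}Y^{-1}_{xy}.$$

By Eq. (16), each of its independent terms is at most $CE^a\ell$, and so is its mean. The Chernoff bound gives $\Pr(X_x>\frac12)\le\exp(-cE^{-a}/\ell)$.

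Add unit friction throughout each hole that has a neighbor $x$ with $X_x>\frac12$, and include this friction in $A_h^0$. For such a hole $\|A_h^{-1}\|\le1$, so its $W_h$ is absorbed in the term $CE$.

Let $W$ be the diagonal matrix equal to $W_h$ on $\partial h$ for the other holes, and zero elsewhere. On the support of $W$, the nonnegative matrix $Y^{-1}W$ has row sums at most $\frac12$. Therefore $W\le Y/2$.

We can now control the reduced matrix $A_{\mathcal B}$, whose inverse is the restriction of $G$ to $\mathcal B$. Its friction $\Gamma_{\mathcal B}=-\operatorname{Im}A_{\mathcal B}$ is at least the original $\Gamma$ on $\mathcal B$. The bounds above give

$$\operatorname{Re}u^\dagger A_{\mathcal B}u\ge\tfrac12u^\dagger Yu-C\mu\|u\|^2,\qquad u^\dagger\Gamma_{\mathcal B}u\ge E\sum_{\mathcal P}|u|^2.$$

Insert Eq. (15), noting that $\mu\Theta\to0$ as $E\to0$. We find

$$|u^\dagger A_{\mathcal B}u|\ge\beta\,u^\dagger Yu,\qquad\beta=\frac{cE}{\mu\Theta}=c'E^{(d+3)a}. \tag{19}$$

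Hence $\|Y^{1/2}A_{\mathcal B}^{-1}Y^{1/2}\|\le1/\beta$.

The matrix $\Gamma_{\mathcal B}$ is positive and block diagonal, with blocks of bounded size. Counting the holes, the baths and the repairs, and using $\omega\ge1/L$,

$$\langle\operatorname{tr}\Gamma_{\mathcal B}\rangle\le C(L^dE\ell+L^{d-1}\omega)\le CL^dE\ell.$$

Define $\Xi=Y^{1/2}(\operatorname{Im}A_{\mathcal B}^{-1})Y^{1/2}\ge0$. Equations (5), (16) and (19) give

$$\|\Xi\|\le\beta^{-1},\qquad\langle\operatorname{tr}\Xi\rangle\le\beta^{-2}\langle\operatorname{tr}Y^{-1}\Gamma_{\mathcal B}\rangle\le C\beta^{-2}L^d\mu\ell^2. \tag{20}$$

Finally, replace $\chi$ by a profile $\chi'$ that is constant on each $h\cup\partial h$ and satisfies $|\chi'-\chi|\le C$. Since $\|S\|_{\rm HS}\le L^{d/2}$, this changes $\sqrt D$ by at most $CL^{d/2}$.

The commutator $[H,\chi']$ involves only backbone springs. Write $\bar v_xu_y-\bar v_yu_x=\bar v_x(u_y-u_x)+(\bar v_x-\bar v_y)u_x$, and use $K\le1$. The Cauchy–Schwarz inequality then shows that

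$$Q=Y^{-1/2}[H,\chi']Y^{-1/2}\quad\text{satisfies}\quad\|Q\|^2\le C/\mu.$$

From $[\chi',G]=G[H,\chi']G$ and Eq. (5),

$$\|[\chi',S]\|_{\rm HS}^2=\operatorname{tr}(Q^\dagger\Xi Q\,\Xi)\le\|Q\|^2\|\Xi\|\operatorname{tr}\Xi.$$

By Eq. (20), the mean of the right side is at most $C\beta^{-3}\ell^2L^d$. This is Eq. (14), and the theorem is proved. ∎

Table I compares the result with earlier work.

**Table I.** Exponent of the conductivity, $\sigma\propto L^\theta$, for unpinned harmonic lattices.

| System | Coupling to the baths | $\theta$ | Basis |
|---|---|---|---|
| $d=1$, springs (1), $\epsilon\le1$ | weak, with an $L$-dependent condition | $0$ | mode counting [4] |
| $d=2,3$, equal springs, random masses | fixed, free ends | $1/(d+1)$ | kinetic theory [3] |
| $d\ge2$, springs (1), $\epsilon<\epsilon_0$, random masses | any fixed value, free ends | $\le0$, with $\langle\sigma_L\rangle$ bounded | proved here |

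Let us return to the assumptions about the baths. For $\omega\le\omega_1$, the proof needs only a friction comparable to $\omega$, and it tolerates a real self-energy $O(\omega^2)$. At higher frequencies it needs only a friction at most $C\omega$. The semi-infinite chain reservoirs of Ref. [4], attached one to each bath site, have these properties once $\omega_1$ is lowered below half their band edge. The theorem therefore covers them too, with $\epsilon_0$ depending also on their bandwidth. It also holds for the quantum linear-response conductivity at every temperature, since the Bose weight that replaces $k_B$ in Eq. (2) is at most $k_B$.

In summary, sufficiently heavy-tailed springs remove the divergence of the thermal conductivity in every dimension $d\ge2$, without pinning, anharmonicity or weak coupling to the baths. This is the upper half of Fourier's law. We have not proved a positive lower bound on $\sigma_L$, and in two dimensions localization may drive it to zero. The proof also needs some mass disorder, and its $\epsilon_0$ is very small.

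A heuristic estimate suggests where the true threshold lies. A fraction $\omega^{4d\epsilon}$ of the atoms have all $2d$ springs of order $\omega^2$, and so resonate near the frequency $\omega$. They limit the mean free path to about $\omega^{-1-4d\epsilon}$. The kinetic integral $\int\omega^{d-1}\omega^{-1-4d\epsilon}d\omega$ then converges for $\epsilon<(d-1)/4d$, which is $1/8$ in two dimensions and $1/6$ in three. Establishing this threshold, and a lower bound in three dimensions, remain open.
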